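\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\calG}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Pareto-Optimal Connected Allocations:\\ A Dichotomy for Item Graphs without Long Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible items form the vertices of a graph, and each agent must receive a connected bundle. Igarashi and Peters showed that, for additive valuations, a Pareto-optimal allocation is easy to find on paths and stars and NP-hard to find on general trees. They asked about caterpillars. We show that the problem is NP-hard on caterpillars, even with item values in $\{0,1,2\}$, but is polynomial-time solvable there for binary valuations. We also show that it is NP-hard on trees with only three leaves, even for binary valuations. More generally, we determine its complexity on the connected graphs of every minor-closed class that does not contain all cycles. The problem is NP-hard if the class contains one of three explicit families of trees, and is polynomial-time solvable otherwise. For binary valuations on trees, two of these families give the exact boundary. The case of cycles remains open.
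\end{abstract}

\section{Introduction}

When rooms, plots of land or time slots are shared out, a recipient often needs her share to be in one piece. Bouveret et al.~\cite{BCEIP} model this by placing the items on the vertices of a graph $G$ and allowing only connected bundles. A minimal demand on such an allocation is \emph{Pareto-optimality}: no other connected allocation should help one agent without hurting another.

Igarashi and Peters~\cite{IP} discovered that the cost of meeting this demand depends on the shape of $G$. For additive valuations, they gave polynomial-time algorithms for paths and for stars. They also proved NP-hardness for trees, even for trees of pathwidth~2 and for trees of maximum degree~3. Their hard trees have many branch vertices and many leaves, so a wide range of graphs lies between the two results. They singled out caterpillars and cycles as open cases.

We locate the boundary for trees, and more generally for graphs without long cycles. It is described by three families of trees, each consisting of a centre with paths, called \emph{legs}, attached to it (Figure~\ref{fig:trees}):
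\begin{itemize}
\item the \emph{tripod} $T_k$ has three legs of $k$ vertices;
\item the \emph{spider} $S_k$ has $k$ legs of two vertices;
\item the \emph{two-handled broom} $B_k$ has two legs of $k$ vertices and $k$ legs of one vertex.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42,v/.style={circle,fill,inner sep=1.3pt}]
\node[v] at (0,0){};
\foreach \a in {90,210,330}{\draw (0,0)--(\a:2.8);
  \foreach \r in {0.7,1.4,2.1,2.8}{\node[v] at (\a:\r){};}}
\node at (0,-2.8){$T_4$};
\begin{scope}[shift={(8,0.4)}]
\node[v] at (0,0){};
\foreach \a in {45,135,225,315}{\draw (0,0)--(\a:2.2);
  \foreach \r in {1.1,2.2}{\node[v] at (\a:\r){};}}
\node at (0,-3.2){$S_4$};
\end{scope}
\begin{scope}[shift={(17,0)}]
\draw (-4,0)--(4,0);
\foreach \x in {-4,...,4}{\node[v] at (\x,0){};}
\foreach \a in {54,78,102,126}{\draw (0,0)--(\a:1.7); \node[v] at (\a:1.7){};}
\node at (0,-2.8){$B_4$};
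\end{scope}
\end{tikzpicture}
\caption{A tripod, a spider and a two-handled broom.}\label{fig:trees}
\end{figure}

\noindent\textbf{Contributions.}
\begin{itemize}
\item Let $\calG$ be a minor-closed class that does not contain all cycles. Finding a Pareto-optimum on the connected graphs of $\calG$ is NP-hard if $\calG$ contains all tripods, all spiders, or all two-handled brooms. In every other case it takes polynomial time (Theorem~\ref{thm:main}). For binary valuations on trees, the same holds with the brooms removed from the list (Theorem~\ref{thm:mainbinary}).
\item We answer the question about caterpillars. With values in $\{0,1,2\}$, the problem is NP-hard on caterpillars with a single branch vertex, and on caterpillars of maximum degree~3. With binary values it is easy on all caterpillars.
\item The problem is NP-hard on trees with three leaves, even for binary valuations. Since paths are easy, the number three is optimal.
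\item We extend the algorithms for paths and stars to graphs of bounded \emph{chain width}. These include, for example, two stars joined by a path, and all connected graphs with a bounded vertex cover.
\end{itemize}
We do not settle the case of cycles, and this is why Theorem~\ref{thm:main} excludes classes that contain all of them. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
item graph & additive & binary additive\\
\midrule
path, star & poly-time \cite{IP} & poly-time \cite{IP}\\
bounded chain width & poly-time & poly-time\\
caterpillar & NP-hard & poly-time\\
tree with three leaves & NP-hard & NP-hard\\
spider & NP-hard & NP-hard\\
cycle & open & open\\
\bottomrule
\end{tabular}
\caption{Finding a Pareto-optimal connected allocation. Hardness is under Turing reductions.}\label{tab}
\end{table}

\paragraph{Related Work.}
The closest work is~\cite{IP}, and we use three of its ideas. Our algorithms start from its rule for paths, which serves an agent who values the leftmost remaining item, and they finish with a version of its matching algorithm for stars. Our reductions use its device of taking several copies of a hard instance, so that one copy is left undisturbed. The underlying link between Pareto-optimal outcomes and outcomes that give everyone a favourite option appears in the work of Aziz et al.~\cite{ABH} on hedonic games. Serial dictatorship with ties is a standard tool; see, e.g.,~\cite{Cech}.

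Later work has mostly considered stronger requirements. Misra et al.~\cite{MSVV} prove hardness of combining Pareto-optimality with fairness on a path, and Deligkas et al.~\cite{DEGHO} study the parameterized complexity of connected fair division. Maximizing utilitarian welfare is NP-hard on paths~\cite{KRS} and on cycles~\cite{BDDHS}. As the case of paths shows, such results do not imply that finding some Pareto-optimum is hard. Bandopadhyay et al.~\cite{BDDHS} also maximize welfare on a bounded number of disjoint stars, by guessing the owners of the centres and computing a matching. Our Lemma~\ref{lem:vc} is a routine extension of this method.

\section{Preliminaries}

There are $n\ge1$ agents and a graph $G=(V,E)$ on $m$ items. A \emph{bundle} is a connected, possibly empty, set of items. Agent $i$ has a rational value $u_i(v)\ge0$ for each item $v$, and $u_i(X)=\sum_{v\in X}u_i(v)$. She \emph{likes} $v$ if $u_i(v)>0$. Valuations are \emph{binary} if all values are $0$ or $1$.

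An \emph{allocation} gives pairwise disjoint bundles to the agents. Items that nobody holds are \emph{free}. For an allocation $\pi$, we write $G-\pi$ for the subgraph induced by the free items. An allocation is \emph{Pareto-optimal} (PO) if no allocation gives every agent at least the same value and some agent more. The model of~\cite{IP} does not allow free items. For connected $G$ this makes no difference, because we can attach free items to neighbouring bundles one by one without hurting anyone.

A bundle is \emph{lean} for an agent if deleting any of its items disconnects it or lowers its value to her. An allocation is lean if each bundle is lean for its holder. Every allocation can be made lean in polynomial time without changing any agent's value. In a forest, the lean bundles of an agent are the subtrees all of whose leaves she likes. In any graph, a lean bundle that contains both ends of a bridge contains a liked item on each side of it.

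A class of graphs is \emph{minor-closed} if it is closed under deleting vertices, deleting edges and contracting edges. A \emph{caterpillar} is a tree that has a path, its \emph{spine}, meeting every edge. A \emph{branch vertex} has degree at least~3. We will use the following count twice.
\begin{quote}
$(*)$ If $d$ vertices of a forest lie outside a set $C$, have degree at least~2, and have all their neighbours in $C$, then $d\le|C|$.
\end{quote}
Indeed, these vertices and $C$ span at least $2d$ edges and at most $d+|C|$ edges.

A Pareto-optimum always exists, so NP-hardness is meant under Turing reductions. Each of our reductions makes a single call.

\section{Finding a Pareto-Optimum}

We first give algorithms for graphs that are close to a path. We then show that small departures from this shape make the problem hard. Section~\ref{sec:dich} proves that the two sets of results match.

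\subsection{Chains and Caterpillars}

Both of our algorithms \emph{serve} some agents one at a time, while keeping all ways of breaking ties. Given the sequence of agents served so far, let $\Pi$ be the set of lean allocations that give items only to these agents and lexicographically maximize the sequence of their values. Initially $\Pi$ contains only the empty allocation.

When agent $a$ is served, we consider all pairs of an allocation $\pi\in\Pi$ and a bundle $X$ in $G-\pi$ that is lean for $a$. The pairs that maximize $u_a(X)$ form the new $\Pi$. In such a pair, $X$ contains every item that $a$ likes in the component of $G-\pi$ containing $X$.

\begin{lemma}\label{lem:finish}
Among all extensions of members of $\Pi$ to the unserved agents, one that maximizes the total value of the unserved agents is PO.
\end{lemma}
\begin{proof}
Take a Pareto-improvement and make it lean. By lexicographic maximality, it gives the served agents the same values, so it extends a member of $\Pi$. It then gives the unserved agents a larger total, a contradiction.
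\end{proof}

We stop serving agents once the remaining problem has a small vertex cover.

\begin{lemma}\label{lem:vc}
Fix $w$. Given a graph, not necessarily connected, with a vertex cover $C$ of size at most $w$, an allocation of maximum total value can be found in polynomial time.
\end{lemma}
\begin{proof}
For a bundle $X$ that meets $C$, let its \emph{core} be a minimal subtree within $X$ that contains $X\cap C$. By $(*)$, the cores in an allocation have at most $2w$ items in total. Every other item of $X$ is adjacent to the core, and a bundle that misses $C$ has at most one item.

We try all choices of cores and their holders. Each item outside $C$ and the cores may then join an adjacent core, or be the only item of an agent without a core. Choosing optimally is a maximum-weight bipartite matching problem. Match the items to the agents without cores, and give each item one extra private partner, weighted by the item's highest value to the holder of an adjacent core.
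\end{proof}

The difficulty is to choose the order of service so that $\Pi$ stays small. A \emph{chain} in $G$ is an ordered partition of $V$ into nonempty connected \emph{levels} $L_1,\dots,L_t$, such that exactly one edge $e_\ell$ joins $L_\ell$ to $L_{\ell+1}$ for each $\ell<t$, and no other edges join different levels. We call the edges $e_\ell$ \emph{links}. The levels $L_2,\dots,L_{t-1}$ are \emph{inner}, and an inner level with a single item is \emph{thin}. The chain has \emph{width} at most $w$ if some set $C$ of at most $w$ items
\begin{itemize}
\item meets every edge that lies inside a level, and
\item contains every inner level that is not thin.
\end{itemize}
The \emph{chain width} of a connected graph is the least width of a chain in it. Paths have chain width $0$, and stars have chain width at most $1$. Notation such as $L_{\le\ell}$ denotes a union of levels.

\begin{theorem}\label{thm:chain}
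Fix $w$. On connected graphs of chain width at most $w$, with additive valuations, a PO allocation can be found in polynomial time.
\end{theorem}
\begin{proof}
We first find a chain. We try the chain with one level, and all choices of two (possibly equal) bridges as the first and last link. For each choice, we take all bridges that lie between the two as the other links. This can only refine the inner levels of a chain of width at most $w$, so one choice has width at most $w$. We find $C$ by exhaustive search. If $t=1$, Lemma~\ref{lem:vc} applies, so assume $t\ge2$.

\emph{The algorithm.} A bundle \emph{uses} a link if it contains both of its ends. An unserved agent \emph{claims} $e_\ell$ if, for some $\pi\in\Pi$, a bundle in $G-\pi$ that is lean for her uses $e_\ell$. Equivalently, $e_\ell$ lies in a component of $G-\pi$ in which she likes items on both sides of $e_\ell$. New members of $\Pi$ extend old ones, so a claim that has disappeared never returns.

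In stage~1, if some agent claims $e_1$, we serve one such agent. We choose her to maximize the largest index $r$ of a level in which she likes an item. She obtains all the items she likes, so her bundle always uses $e_1,\dots,e_{r-1}$. In particular, nobody claims $e_1$ afterwards. In stage $\ell=2,\dots,t-1$, we serve agents who claim $e_\ell$, one at a time, until nobody claims it.

At the end no link is claimed. Hence, in a lean extension of any $\pi\in\Pi$, each new bundle lies inside one level. For each $\pi\in\Pi$ we apply Lemma~\ref{lem:vc} to the unserved agents and the graph $G-\pi$ with its links deleted, and we return the best result. It is PO by Lemma~\ref{lem:finish}. It remains to bound the running time.

\emph{The shape of the bundles.} We prove by induction that if agent $a$ is served in stage $\ell\ge2$, then each bundle $X$ that she can receive satisfies
\begin{equation}\label{eq:shape}
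X\subseteq L_{\ge\ell}\text{ and $X$ uses $e_\ell$,}\qquad\text{or}\qquad X\subseteq C\cap(L_2\cup\dots\cup L_\ell).
\end{equation}
Let $\pi_0\in\Pi$ witness her claim. All earlier bundles meet $L_{\le\ell}$, and the ends of $e_\ell$ are free in $\pi_0$. So all of $L_{>\ell}$ is free in $\pi_0$. The component of $G-\pi_0$ containing $L_{>\ell}$ also contains an item of $L_{\le\ell}$ that she likes. Therefore $u_a(X)>u_a(L_{>\ell})$, and $X$ meets $L_{\le\ell}$. Note also that $a$ likes an item of $L_{>\ell}$.

Since $a$ claims no earlier link, either $X$ is of the first kind in~\eqref{eq:shape}, or $X\subseteq L_j$ for some $j\le\ell$. In the latter case we show that $L_j$ is inner and not thin.
\begin{itemize}
\item Suppose $j=1$. Then $a$ likes items in $L_1$ and in $L_{>\ell}$, so she was a candidate in stage~1 and $r>\ell$. Thus $e_\ell$ is used in $\pi_0$, a contradiction.
\item Suppose $L_j=\{v\}$ is thin and $j=\ell$. Then $\{v\}\cup L_{>\ell}$ is free in $\pi_0$ and is worth more to $a$ than $X$, a contradiction.
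\item Suppose $L_j=\{v\}$ is thin and $j<\ell$. Then $v$ was free in some member of $\Pi$ at the end of stage $j$. The bundles of that member meet $L_{\le j}$ and avoid $v$, so $L_{>j}$ was free too. Hence $a$ still claimed $e_j$, a contradiction.
\end{itemize}
This proves~\eqref{eq:shape}.

\emph{Counting.} The bundle $X$ of a served agent contains all items that she likes in some component $D$ of the graph left by the earlier agents. As $X$ is lean, the thin levels in $X$ are exactly those from the first to the last level containing such an item. Call the remaining items of $X$ \emph{spare}. They lie in $C\cup L_1\cup L_t$. At most $w$ of them are in $C$, and at most two others are ends of links. Each further spare item has all its neighbours in $C$ and, by leanness, has degree at least~2 in a spanning tree of $X$. By $(*)$ there are at most $2w+2$ spare items. So we can list all candidates for $X$ in polynomial time for each $\pi\in\Pi$.

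By~\eqref{eq:shape}, at most two bundles of an allocation $\pi\in\Pi$ meet $L_1\cup L_t$: the bundle from stage~1 and the bundle that uses $e_{t-1}$. Record the holders and spare items of these bundles, and the holder (if any) of each item of $C$. This record determines $\pi$, as we can recover the bundles in order of service. Indeed, for an agent served in stage $\ell$, the component $D$ is the one containing an item of $C$ that she holds or, if there is none, the one containing $e_\ell$. Hence $|\Pi|\le(nm+1)^{O(w+1)}$ at all times.
\end{proof}

Caterpillars can have large chain width. The obstacle is that a long bundle cuts off many leaves, and later agents may be tied between these leaves and the rest of the spine. For binary valuations such ties can be postponed, because a single item is never as good as two liked items.

\begin{theorem}\label{thm:binary}
Fix $w$. Given a tree $G$ with a path $P$ such that $G-P$ has a vertex cover of size at most $w$, and binary valuations, a PO allocation can be found in polynomial time. In particular, this holds for caterpillars.
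\end{theorem}
\begin{proof}
Let $P=(v_1,\dots,v_t)$, and find the vertex cover $C$ by exhaustive search. Let $L_\ell$ consist of $v_\ell$ and the components of $G-P$ adjacent to it. Now say that an unserved agent \emph{claims} $v_\ell$ if, for some $\pi\in\Pi$, the item $v_\ell$ lies on a path in $G-\pi$ between two distinct items that she likes. In stage $\ell=1,\dots,t$, we serve agents who claim $v_\ell$ until nobody does.

We show by induction that a bundle $X$ given to an agent $a$ in stage $\ell$ meets $L_{\le\ell}$, and contains $v_\ell$ or an item of $C$. Let $\pi_0$ witness her claim. Earlier bundles meet $L_{\le\ell}$ and $v_\ell$ is free in $\pi_0$, so $L_{>\ell}$ is free in $\pi_0$. At least one end of the witnessing path lies in $L_{\le\ell}$. Hence $u_a(X)>u_a(L_{>\ell})$ and $u_a(X)\ge2$. So $X$ meets $L_{\le\ell}$ and has at least two items. It avoids $v_1,\dots,v_{\ell-1}$, since $a$ does not claim these. If it also avoids $v_\ell$, then it contains an edge of $G-P$, and thus an item of $C$.

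The bundle $X$ is the smallest subtree containing all items that $a$ likes in one component. So the holders of the items of $C$ determine a member of $\Pi$, and $|\Pi|\le(n+1)^w$. At the end, a lean bundle with two or more items for an unserved agent must avoid $P$. We can therefore delete all edges that meet $P$, and finish using Lemmas~\ref{lem:vc} and~\ref{lem:finish}.
\end{proof}

\subsection{Hardness Results}

We reduce from satisfiability of a CNF formula $\varphi$ in which every clause has three literals and every literal occurs exactly twice. This problem is NP-complete~\cite{BKS}. All our reductions use the same gadget, which we call a \emph{team}. Its items form \emph{pieces} of three kinds.
\begin{enumerate}
\item For each literal $\lambda$, there is an edge $E_\lambda$. Its two ends are items $p_o$, one for each occurrence $o$ of $\lambda$.
\item For each variable $x$, there is an edge $Z_x$. For each clause $K$, there is a single item $y_K$.
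\item For each clause $K$, there is another single item $y'_K$.
\end{enumerate}
The team has the following members, with binary valuations. For each literal $\lambda\in\{x,\neg x\}$, agent $a_\lambda$ likes the four items of $E_\lambda\cup Z_x$ and has \emph{target}~2. For each occurrence $o$ in a clause $K$, agent $b_o$ likes $p_o$, $y_K$ and $y'_K$, and has target~1.

Each member likes items in at most one piece of each kind. No piece is worth more to her than her target, and all pieces together are worth at most~4. In a \emph{weighted team}, each $Z_x$ is instead a single item, worth~2 to both $a_x$ and $a_{\neg x}$.

An allocation \emph{confines} a team if each member's bundle lies within one piece of the team, and no other agent holds an item of these pieces.

\begin{lemma}\label{lem:team}
Suppose a PO allocation confines a team, weighted or not. Then $\varphi$ is satisfiable if and only if all members of this team reach their targets.
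\end{lemma}
\begin{proof}
Suppose all targets are reached. Set $x$ to true if and only if $a_x$ holds all of $Z_x$. For each clause $K$, one of its three occurrence agents $b_o$ must hold $p_o$. If $o$ is an occurrence of $\lambda\in\{x,\neg x\}$, then $a_\lambda$ does not hold all of $E_\lambda$, so she holds all of $Z_x$. Thus $\lambda$ is true and $K$ is satisfied.

Conversely, take a satisfying assignment. Give $Z_x$ to the agent of the true literal of $x$, and give $E_\lambda$ to $a_\lambda$ for each false $\lambda$. In each clause $K$, choose an occurrence $o$ of a true literal and give $p_o$ to $b_o$. Give $y_K$ and $y'_K$ to the other two occurrence agents. Now all targets are reached, and no other agent is affected. No member of a confined team exceeds her target, so this would be a Pareto-improvement unless all targets were already reached.
\end{proof}

So to prove hardness, it suffices to construct in polynomial time an instance in which \emph{every lean PO allocation confines some team}. We can then make any PO allocation lean, look for a confined team, and apply Lemma~\ref{lem:team}. Below, different teams have disjoint members and pieces, and all unspecified values are~0.

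For $\kappa=1,2,3$, let $Q^\kappa$ be a path obtained by concatenating a team's pieces of kind $\kappa$. A member's lean bundle inside $Q^\kappa$ lies within a single piece.

We begin with spiders and brooms. The proof for spiders is a small variation of the argument in~\cite{IP}.

\begin{theorem}\label{thm:broom}
Finding a PO allocation is NP-hard on subtrees of spiders with binary valuations, and on subtrees of two-handled brooms with values in $\{0,1,2\}$.
\end{theorem}
\begin{proof}
For spiders, take two teams and a new item $c$, and join $c$ to one item of every piece. For brooms, take two weighted teams and a new item $c$. Join $c$ to one end of each team's path $Q^1$, and to every piece of kind 2 or~3. These pieces are single items.

In both trees, a lean bundle contains only $c$ and items of its holder's own team. At least one team has no member who holds $c$, and this team is confined.
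\end{proof}

Two-handled brooms are caterpillars, so this answers the question of~\cite{IP}. The vertex of high degree can be avoided by using a third team.

\begin{theorem}\label{thm:comb}
Finding a PO allocation is NP-hard on caterpillars of maximum degree~3, with values in $\{0,1,2\}$.
\end{theorem}
\begin{proof}
Take weighted teams $1,2,3$, and write $Q_f$ for the path $Q^1$ of team $f$. Let $Y_f$ be a path of new items, one for each piece of kind~2 of team $f$, with that piece attached to it as a leaf. Define $Y'_f$ likewise for kind~3. We call these leaves \emph{teeth}. The spine is the concatenation
\[
Q_1\;Q_3\;Y'_2\;Y_2\;Y_1\;Y_3\;Y'_3\;Y'_1\;Q_2 .
\]
Fix a lean allocation. A tooth can only be held by a member of its own team. The same is true of the items of $Q_1$ and $Q_2$, because they do not lie between two items liked by another team.

If a member of team~1 holds both a tooth and an item of $Q_1$, then she holds all of $Y'_2$ and $Y_2$. This cuts off the teeth of team~2, so team~2 is confined.

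Otherwise, only members of team~3 hold items of $Q_3$. If a member of team~1 holds two teeth, then she holds all of $Y_3$ and $Y'_3$, and team~3 is confined. If not, team~1 is confined.
\end{proof}

Tripods need a different idea, because an agent can now take a long stretch of a leg and cover every copy of the gadget on it. We first treat two disjoint paths. We give each agent an attractive option on the path that does not contain her pieces, so that she takes a long stretch only when someone else covers this option. We then arrange that a long sequence of such events closes up into a cycle of agents who would all gain by trading places.

\begin{lemma}\label{lem:two}
From $\varphi$ we can construct in polynomial time an instance on two disjoint paths, with binary valuations, in which every lean PO allocation confines a team.
\end{lemma}
\begin{proof}
\emph{Construction.} Take six teams of \emph{rank} $0$, and two teams of each rank $1,2,3$. Every agent also likes the items of her \emph{prize}, which is a path of five new items. All agents of rank~0 share one prize $H$. Every other agent has a prize of her own. The \emph{block} of a team of positive rank is the concatenation of its members' prizes. Let $H_j$ and $H'_j$ be the blocks of the two teams of rank $j$.

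Let $W^\kappa_j$ be the concatenation of the paths $Q^\kappa$ of all teams of rank $j$. Define the \emph{regions}
\begin{align*}
R_j&=W^1_j\;H_{j+1}\;W^2_j\;H'_{j+1}\;W^3_j\qquad(j=0,1,2),\\
R_3&=W^1_3\;H\;W^2_3\;R_1\;W^3_3 .
\end{align*}
The two paths are $A=R_3$ and $B=R_0R_2$. Note that $R_1$ is part of $A$. Each agent has her pieces on one path and her prize on the other.

Fix a lean PO allocation. Say that an agent \emph{crosses} if her bundle meets two of her pieces. An agent of rank $j$ who crosses has value at most~4, and her bundle is a subpath of $R_j$ with both ends in her own pieces. It contains $H_{j+1}$ or $H'_{j+1}$ if $j\le2$, and it contains $H$ or $R_1$ if $j=3$. An agent who does not cross holds only items that she likes, all within her prize or within one piece.

Suppose an agent of rank $j\ge1$ crosses. Her prize is worth~5, so by Pareto-optimality another agent holds one of its items. That agent does not like this item, so she crosses and holds the entire prize. Her region contains the prize, so her rank is $j-1$, or else $j=2$ and her rank is~3.

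\emph{No agent of rank~3 crosses.} Suppose otherwise. Choose a crossing agent $i_3$ of rank~3, if possible one who holds $R_1$. Her prize is held by a crossing agent $i_2$ of rank~2.

If $i_3$ holds $R_1$, then she holds the prize of $i_2$. Both agents gain by giving up their bundles and taking their prizes, which contradicts Pareto-optimality.

Otherwise, no agent of rank~3 holds any item of $R_1$, and $i_3$ holds $H$. Then the prize of $i_2$ is held by a crossing agent $i_1$ of rank~1, and the prize of $i_1$ is held by a crossing agent $i_0$ of rank~0. The prize of $i_0$ is $H$, which is held by $i_3$. All four agents gain by giving up their bundles and taking their prizes, again a contradiction.

\emph{Some team is confined.} Suppose first that some agent crosses, and choose one of largest rank $j-1$. Then $j\le3$, and she holds the block of a team of rank $j$. The members of this team hold no prize items and do not cross. An outsider who held an item of their pieces would be a crossing agent of rank $j$ or~3, and there is no such agent. So this team is confined.

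Suppose instead that nobody crosses. Since $H$ has five items, one of the six teams of rank~0 has no member who holds an item of $H$. This team is confined.
\end{proof}

\begin{theorem}\label{thm:tripod}
Finding a PO allocation is NP-hard on trees with three leaves, even with binary valuations.
\end{theorem}
\begin{proof}
Take three disjoint copies of the instance of Lemma~\ref{lem:two}, indexed modulo~3, and let $A_j$ and $B_j$ be the paths of copy $j$. Add a new item $c$ with three legs. Starting from $c$, leg $j$ is the concatenation $A_{j+1}B_j$. Thus $A_j$ and $B_j$ lie on different legs.

Fix a lean PO allocation. An agent of copy $j$ who does not hold $c$ has her bundle inside $A_j$ or inside $B_j$. If an agent of copy $j$ holds $c$, her bundle lies in $A_j\cup\{c\}\cup A_{j+1}\cup B_j$, and so misses copy $j+2$. Hence there is a copy whose agents hold only its items and whose items are held only by its agents. The restriction of the allocation to this copy is lean and PO, since an improvement within the copy would be an improvement overall. By Lemma~\ref{lem:two}, some team is confined.
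\end{proof}

\section{The Dichotomy}\label{sec:dich}

We now show that, in the absence of long cycles, our three families account for all hardness. Excluding tripods and spiders already forces a graph to stay close to its longest path.

\begin{lemma}\label{lem:longest}
Let $G$ be connected, with no $T_k$ minor and no $S_k$ minor, and let $P$ be a longest path in $G$. Then:
\begin{enumerate}
\item[(a)] a path that starts on $P$ and otherwise avoids $P$ has fewer than $k$ vertices outside $P$;
\item[(b)] $G-P$ has a vertex cover of size less than $k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a path as in (a) starts at $p$ and has $k$ further vertices. Since $P$ is longest, it has at least $k$ vertices on each side of $p$. This gives $T_k$, proving (a).

For (b), contract $P$ to a root and take a depth-first search tree. By (a), its depth is less than $k$. Let $I$ be the set of non-root vertices that have a child. Every edge joins a vertex to one of its ancestors, so $I$ covers $G-P$. Call a vertex of $I$ \emph{lowest} if all its children are leaves. There are fewer than $k$ lowest vertices, since otherwise contracting their proper ancestors into the root yields an $S_k$ minor. Each vertex of $I$ lies on the tree path from the root to a lowest vertex, so $|I|<k^2$.
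\end{proof}

\begin{lemma}\label{lem:structure}
Let $G$ be connected, with none of $T_k$, $S_k$, $B_k$ as a minor and no cycle on $k$ or more vertices. Then $G$ has chain width $O(k^3)$.
\end{lemma}
\begin{proof}
Let $P=(p_1,\dots,p_s)$ be a longest path, and let $I$ be the vertex cover of $G-P$ from Lemma~\ref{lem:longest}. Let $M=\{p_i:k<i\le s-k\}$ be the middle of $P$. Let $U$ be the union of the components of $G-P$ that have a neighbour in $M$.

\emph{Few vertices are attached to the middle.} If $U\ne\emptyset$, contract $M$ to a root and take a spanning tree of the root and $U$. Its depth is less than $k$ by Lemma~\ref{lem:longest}(a). It has fewer than $k$ leaves in $U$. Otherwise we obtain a $B_k$ minor by contracting its other vertices into the root, with the two ends of $P$ as the long legs. Hence $|U|<k^2$. A vertex of $U$ has fewer than $k$ neighbours on $P$, because there is no long cycle. So fewer than $k^3$ vertices of $M$ have a neighbour outside $P$.

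\emph{Few edges of $P$ lie on cycles.} Suppose that $p_ip_{i+1}$ is not a bridge, where $2k\le i\le s-2k$. Then some path other than this edge joins vertices $p_a$ and $p_b$ with $a\le i<b$, and has its interior outside $P$. Together with $p_a,\dots,p_b$ it forms a cycle. So $b-a\le k-2$, and $p_a,\dots,p_b$ lie in $M$.

If two such indices $i$ differ by at least $2k$, their cycles are disjoint. Indeed, they use disjoint parts of $P$, and a common vertex outside $P$ would create a cycle on more than $k$ vertices. Thus $2k^2$ such indices would give $k$ disjoint cycles. In each cycle, one of the two routes from $p_a$ to $p_b$ has an interior vertex. Reroute $P$ along the other route. The new path has the same first $k$ and last $k$ vertices, and $k$ vertices outside it are adjacent to its middle. Contracting the middle gives a $B_k$ minor, a contradiction. Hence fewer than $2k^2+4k$ edges of $P$ are not bridges.

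\emph{The chain.} As links, take all bridges $p_ip_{i+1}$ with $k\le i\le s-k$. The components left after deleting them, ordered along $P$, form a chain. Let $C$ consist of $I$, $U$, the vertices of $P$ outside $M$, the vertices of $M$ with a neighbour outside $P$, and the ends of the edges of $P$ that are not bridges. Then $|C|=O(k^3)$.

An edge with both ends outside $P$ meets $I$. For any other edge inside a level, each of its ends on $P$ belongs to $C$. (For a chord of $P$, note that the edges of $P$ between its ends are not bridges.) So $C$ meets every edge inside a level.

Finally, consider an inner level that is not thin. Each of its vertices on $P$ is incident with an edge inside the level, and so belongs to $C$. These vertices lie in $M$, so the other vertices of the level lie in $U\subseteq C$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\calG$ be a minor-closed class that does not contain all cycles. Consider the problem of finding a PO allocation on a connected graph in $\calG$, with additive valuations. If $\calG$ contains all tripods, all spiders, or all two-handled brooms, then the problem is NP-hard, even with values in $\{0,1,2\}$. Otherwise it can be solved in polynomial time.
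\end{theorem}
\begin{proof}
In the first case, $\calG$ contains all subtrees of the members of that family, and Theorem~\ref{thm:broom} or Theorem~\ref{thm:tripod} applies. In the second case, note that in each of the three families, and among cycles, smaller members are minors of larger ones. So there is a single $k$ such that $\calG$ contains none of $T_k$, $S_k$, $B_k$ and the cycle on $k$ vertices. Every connected graph in $\calG$ then satisfies the assumptions of Lemma~\ref{lem:structure}, and Theorem~\ref{thm:chain} applies.
\end{proof}

\begin{theorem}\label{thm:mainbinary}
Let $\calG$ be a minor-closed class. Consider the problem of finding a PO allocation on a tree in $\calG$, with binary valuations. If $\calG$ contains all tripods or all spiders, then the problem is NP-hard. Otherwise it can be solved in polynomial time.
\end{theorem}
\begin{proof}
The reductions for spiders and tripods use binary valuations. If $\calG$ contains neither family entirely, it omits $T_k$ and $S_k$ for some $k$. A longest path in a tree can be found in polynomial time, so Lemma~\ref{lem:longest}(b) and Theorem~\ref{thm:binary} give the algorithm.
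\end{proof}

\section{Conclusion}

We have determined the complexity of finding a Pareto-optimal connected allocation on every minor-closed class of item graphs without long cycles. Unless $\mathrm{P}=\mathrm{NP}$, the tractable classes are exactly those whose connected members have bounded chain width. In particular, attaching either one long leg or many leaves to the middle of a path makes the problem hard.

The natural next goal is a dichotomy for all minor-closed classes. The hardness half of Theorem~\ref{thm:main} does not use the assumption about cycles. So the only classes left are those that contain all cycles but exclude some tripod, some spider and some two-handled broom. A proof of NP-hardness for cycles would settle all of them at once. The proof of Lemma~\ref{lem:two} does not carry over directly, because on a cycle an agent can always join her prize to her pieces. It would also be interesting to know whether the problem is fixed-parameter tractable in the chain width.

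\begin{thebibliography}{9}
\bibitem{ABH} H.~Aziz, F.~Brandt, and P.~Harrenstein. Pareto optimality in coalition formation. \emph{Games and Economic Behavior}, 82:562--581, 2013.
\bibitem{BDDHS} S.~Bandopadhyay, A.~Datta, P.~Dey, A.~Hota, and A.~Sahu. Fair, efficient and connected allocations on graphs. arXiv:2608.18703, 2026.
\bibitem{BKS} P.~Berman, M.~Karpinski, and A.~D. Scott. Approximation hardness of short symmetric instances of MAX-3SAT. ECCC report TR03-049, 2003.
\bibitem{BCEIP} S.~Bouveret, K.~Cechl\'arov\'a, E.~Elkind, A.~Igarashi, and D.~Peters. Fair division of a graph. In \emph{Proceedings of IJCAI}, 2017.
\bibitem{Cech} K.~Cechl\'arov\'a, P.~Eirinakis, T.~Fleiner, D.~Magos, D.~Manlove, I.~Mourtos, E.~Ocel\'akov\'a, and B.~Rastegari. Pareto optimal matchings in many-to-many markets with ties. arXiv:1507.02866, 2015.
\bibitem{DEGHO} A.~Deligkas, E.~Eiben, R.~Ganian, T.~Hamm, and S.~Ordyniak. The parameterized complexity of connected fair division. In \emph{Proceedings of IJCAI}, 2021.
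\bibitem{IP} A.~Igarashi and D.~Peters. Pareto-optimal allocation of indivisible goods with connectivity constraints. In \emph{Proceedings of AAAI}, 2019. arXiv:1811.04872.
\bibitem{KRS} Y.~Kawase, B.~Roy, and M.~A. Sanpui. Contiguous allocation of indivisible items on a path. arXiv:2401.04318, 2024.
\bibitem{MSVV} N.~Misra, C.~Sonar, P.~R. Vaidyanathan, and R.~Vaish. Equitable division of a path. arXiv:2101.09794, 2021.
\end{thebibliography}

\end{document}
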